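\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A Short Proof of Uniqueness and Nonuniqueness for
Semilinear Dirichlet Problems in Epigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ji recently proved that, for a positive reaction $f$, the Dirichlet problem
for $-\Delta u=f(u)$ has exactly one positive bounded solution in every
uniformly $C^{2,\gamma}$ planar epigraph, and that uniqueness can fail in
every dimension $d\geq3$. We give a shorter, self-contained proof of the
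full theorem. In the plane, we conclude by touching the boundary with large
discs. For $d\geq3$, we obtain the two solutions by minimizing the energy
outside a nearly periodic array of vertical pillars. This needs no
heteroclinic front and no matched barriers, and it applies whenever
$2\int_0^sf>f'(0)s^2$ for some $s\in(0,1]$.
\end{abstract}

\section{Introduction}\label{sec-intro}

This paper concerns the number of positive bounded solutions of
\begin{equation}\label{eq-main}
 \begin{cases}
 -\Delta u=f(u)&\text{in }\Omega,\\
 u=0&\text{on }\partial\Omega,
 \end{cases}
\end{equation}
in an epigraph
\begin{equation}\label{eq-epigraph}
 \Omega=\{(x',y)\in\R^{d-1}\times\R:y>\varphi(x')\},\qquad
 \varphi\in C(\R^{d-1}),\quad d\geq2.
\end{equation}
We fix $\gamma\in(0,1]$ and take $\Omega$ to be uniformly $C^{2,\gamma}$
\cite[Definition~A.1]{BG2025}. That is, near each of its points,
$\partial\Omega$ is a $C^{2,\gamma}$ graph in suitable Cartesian
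coordinates, and neither the size of the chart nor the bound on the norm
depends on the point. The function $\varphi$ itself may be arbitrarily
steep. Our standing hypothesis on the reaction is
\begin{equation}\label{eq-reaction}
 \begin{gathered}
 f\in C^{1,\gamma}_{\mathrm{loc}}([0,\infty)),\quad f(0)=f(1)=0,\quad
 f'(0)\geq0,\quad f'(1)<0,\\
 f>0\ \text{ on }(0,1),\qquad f<0\ \text{ on }(1,\infty).
 \end{gathered}
\end{equation}
When $f'(0)>0$, these are the positive reactions of \cite{BG2026}. We write
$F(s):=\int_0^sf(t)\,dt$.

Solutions of \eqref{eq-main} are the equilibria of a population that
diffuses and reproduces in a habitat with a lethal boundary
\cite{CC2003}. If $f(s)/s$ is strictly decreasing, there is at most one
positive equilibrium in a bounded domain \cite{BO1986}, and also in an
unbounded domain that satisfies a spectral condition \cite{BG2025}. For
$f(s)=s-s^2$, Rossi and Tough \cite{RT2026} showed that uniqueness holds in
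all domains precisely when $d\leq6$.

For general positive reactions the shape of the domain matters. Uniqueness
is due to Berestycki, Caffarelli and Nirenberg \cite{BCN1997} for uniformly
Lipschitz epigraphs, to Berestycki and Graham \cite{BG2026} for
asymptotically uniformly Lipschitz ones, and to Ji and Wu \cite{JW2026} for
domains with star-shaped complement. Berestycki and Graham
\cite[Open Question~2]{BG2026} asked whether it holds in all epigraphs. Ji
\cite[Theorem~1]{Ji2026} showed that it does for $d=2$ and does not for
$d\geq3$. We give a simpler proof of Ji's theorem, in the following form.

\begin{thm}\label{thm-main}
Let $f$ satisfy \eqref{eq-reaction}.
\begin{enumerate}
\item[(i)] In every uniformly $C^{2,\gamma}$ epigraph $\Omega\subset\R^d$,
$d\geq2$, problem \eqref{eq-main} has a positive bounded solution. It has
only one if $d=2$ and, for some $c,s_0>0$,
\begin{equation}\label{eq-quadratic}
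 f(s)\geq cs^2\quad\text{on }(0,s_0).
\end{equation}
\item[(ii)] Suppose that
\begin{equation}\label{eq-excess}
 2F(s_1)>f'(0)s_1^2\quad\text{for some }s_1\in(0,1].
\end{equation}
Then for every $d\geq3$ there is a uniformly $C^{2,\gamma}$ epigraph
$\Omega\subset\R^d$ in which \eqref{eq-main} has two solutions with
$0<u<U<1$.
\end{enumerate}
\end{thm}

In \cite{Ji2026}, part (ii) is proved when $q(s):=f(s)/s$ is concave on
$(0,1)$ and $q(s_1)>f'(0)$ for some $s_1\in(0,1)$. Since $q(0+)=f'(0)$,
these assumptions give $q>f'(0)$ on $(0,s_1]$, and hence \eqref{eq-excess}.
Theorem~\ref{thm-main} therefore contains \cite[Theorem~1]{Ji2026}.
Condition \eqref{eq-excess} does not constrain $f$ near $0$, so
\cite[Theorem~2]{Ji2026} follows as well.

\begin{thm}\label{thm-extension}
Let $g\in C^{1,\gamma}([0,s_0])$ vanish at $0$ and be positive for small
$s>0$. Then $g$ agrees near $0$ with a reaction $f$ that satisfies
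\eqref{eq-reaction} and for which the conclusion of
Theorem~\ref{thm-main}(ii) holds.
\end{thm}

Our proof of (i) begins as Ji's does. From \cite{Ji2026} we take the
reduction to two ordered monotone solutions, and the integrability of the
gap between their boundary gradients, which comes from a conservation law
of Esteban--Lions type \cite{EL1982}. These steps are proved again below.
The conclusion is new. Ji parametrizes level sets, passes to limit domains,
classifies them, and invokes uniqueness in the half-plane. We instead
observe, in the spirit of the Alexandrov--Bakelman--Pucci estimate, that
the boundary points touched by interior discs of a given radius have
infinite horizontal measure. The Hopf lemma in a disc then finishes the
proof.

For (ii) we keep one idea from \cite{Ji2026}: a cylinder is tuned so that
$0$ and a positive state have the same energy. Ji's cylinder is a slab,
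and the proof goes through a time-map analysis, the nondegeneracy of the
positive state, a heteroclinic front with exponential tails, an auxiliary
forced front, and glued curved barriers. All of these become unnecessary if
the slab is replaced by the complement of a periodic array of vertical
pillars. In that medium, switching between the two states across a cube of
side $r$ costs energy of order $r^2$. Turning the medium into an epigraph
changes it only on a set of volume $O(r^{3/2})$, so both states survive.
We prove this by a density estimate of Caffarelli--C\'ordoba type
\cite{CC1995}; see \cite{NV2007} for such estimates in periodic media. The
device of building periodic states by reflecting minimizers on a cube was
used for the Allen--Cahn energy by Dirr, Lucia and Novaga \cite{DLN2006}.

Section~\ref{sec-plane} treats Theorem~\ref{thm-main}(i), and
Section~\ref{sec-high} treats Theorems~\ref{thm-main}(ii)
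and~\ref{thm-extension}. Elliptic estimates, the strong maximum principle
and the Hopf lemma \cite{GT2001} are used freely. In particular, by the
uniform smoothness of $\Omega$, a bounded solution of \eqref{eq-main} lies
in $C^2(\overline\Omega)$ and has bounded first and second derivatives.

\section{Uniqueness for \texorpdfstring{$d=2$}{d=2}}\label{sec-plane}

Here we prove Theorem~\ref{thm-main}(i). Points of the plane are written
$(x,y)$. For $R>0$ let $\Omega_R:=\{\dist(\cdot,\Omega^c)\geq R\}$. This
set is stable under upward translations and contains every sufficiently
high translate of a given compact set. In particular it is connected.

\begin{lem}\label{lem-deep}
Let $d=2$ and assume \eqref{eq-quadratic}. Every positive bounded solution
$u$ of \eqref{eq-main} satisfies $u\leq1$, and $\inf_{\Omega_R}u\to1$ as
$R\to\infty$.
\end{lem}

\begin{proof}
Bounded subharmonic or superharmonic functions on $\R^2$ are constant.
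Applied to the zero extension of $(u-1)_+$, this gives $u\leq1$. It also
shows that every limit of translates $u(X_n+\cdot)$ with $X_n\in\Omega_n$
is a constant, necessarily $0$ or $1$. As the sets $\Omega_R$ are connected
and nested, it remains to rule out that $\sup_{\Omega_R}u\to0$. Assume
that this happens.

\emph{Case 1: $\varphi$ is bounded above on a half-line.} Then each
$\Omega_R$ contains a quadrant. After a rigid motion, $-\Delta u\geq cu^2$
in $S:=[0,\infty)^2$. We use the classical test function argument (cf.\
\cite{BCDN1994}). Let $\eta:=xy\,\zeta^4$, where $\zeta$ is a standard
radial cutoff, equal to $1$ on $B_\rho$ and to $0$ outside $B_{2\rho}$.
Then $\eta=0$ on $\partial S$, and its outer normal derivative is
nonpositive. Moreover $\Delta\eta=0$ in $B_\rho$, and
$|\Delta\eta|\leq C\rho^{-2}xy\,\zeta^2$ in $S$. Since
$\int_{S\cap B_{2\rho}}xy\leq C\rho^4$, Green's formula and the
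Cauchy--Schwarz inequality give
\[
 c\int_Su^2\eta\leq\int_Su|\Delta\eta|
 \leq C\Bigl(\int_{S\setminus B_\rho}u^2\eta\Bigr)^{1/2}.
\]
Thus $\int_Su^2\eta$ is bounded independently of $\rho$, so
$\int_Su^2xy<\infty$. The right side then tends to $0$ as $\rho\to\infty$,
which contradicts $u>0$.

\emph{Case 2: $\varphi$ is unbounded above on every half-line.} We use
moving planes as in \cite{BN1991}. Given $(x_0,y_0)\in\Omega$, the
component $I$ of $\{\varphi<y_0\}$ containing $x_0$ is bounded. For
$t\leq y_0$ put
\[
 \Sigma_t:=\{x\in I,\ \varphi(x)<y<t\},\qquad
 v_t(x,y):=u(x,2t-y)-u(x,y).
\]
In $\Sigma_t$ we have $\Delta v_t+c_tv_t=0$ with
$|c_t|\leq\max_{[0,1]}|f'|$. On $\partial\Sigma_t$ we have $v_t\geq0$, with
strict inequality where $y<t$. The set of $t\leq y_0$ such that $v_t\geq0$
in $\Sigma_t$ is closed, and it contains all $t\leq\inf_I\varphi$. If $t$
belongs to it, then $v_t>0$ in $\Sigma_t$ by the strong maximum principle,
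so the measure of $\Sigma_s\cap\{v_s<0\}$ tends to $0$ as $s\to t$. The
maximum principle holds for $\Delta+c_s$ on open sets of bounded diameter
and sufficiently small measure \cite[Proposition~1.1]{BN1991}. Hence
$v_s\geq0$ in $\Sigma_s$ for $s$ near $t$. By connectedness,
$v_{y_0}\geq0$ in $\Sigma_{y_0}$, and so $u_y(x_0,y_0)\geq0$. Thus $u$ is
nondecreasing in $y$, which is incompatible with $\sup_{\Omega_R}u\to0$.
\end{proof}

We recall the method of monotone iteration \cite{Amann1976}, in any
dimension. A \emph{subsolution} is a function
$a\in H^1_{\mathrm{loc}}(\R^d;[0,1])$ that vanishes outside $\Omega$ and
satisfies $-\Delta a\leq f(a)$ weakly in $\Omega$. A \emph{supersolution}
is a function $z\in C^2(\overline\Omega;[0,1])$ with $-\Delta z\geq f(z)$.
For $L>\max_{[0,1]}|f'|$, the operator $L-\Delta$ obeys the maximum
principle for bounded functions on $\Omega$, by comparison with
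$\varepsilon\sum_i\cosh(\sqrt L\,x_i)$. So the map
$Ta:=(L-\Delta)^{-1}(La+f(a))$, with zero Dirichlet data, preserves order
among functions with values in $[0,1]$. It raises subsolutions and lowers
supersolutions. Passing to the limit in $T^n1$ and $T^na$ gives the
following.
\begin{enumerate}
\item[(M1)] There is a solution $\overline u\leq1$ of \eqref{eq-main} that
lies above every subsolution.
\item[(M2)] Above each subsolution $a$ there is a solution of
\eqref{eq-main} that lies below every supersolution $z\geq a$.
\end{enumerate}
As in \cite{Ji2026}, take a ball $B_\rho(X_0)\Subset\Omega$ and set
$w_0(X):=\frac12(1-|X-X_0|^2/\rho^2)_+^2$. Then
$-\Delta w_0\leq2d/\rho^2$ everywhere, and $-\Delta w_0\leq0$ where
$w_0\leq2/(d+2)^2$. We fix $\rho$ so large that $w_0$ is a subsolution.
Then $\overline u\geq w_0$, so $0<\overline u<1$ in $\Omega$ by the strong
maximum principle.

\begin{prop}\label{prop-extremal}
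Let $d=2$ and assume \eqref{eq-quadratic}. There is a positive solution
$\underline u$ of \eqref{eq-main} such that
$\underline u\leq u\leq\overline u$ for every positive bounded solution
$u$. Both $\underline u$ and $\overline u$ are nondecreasing in $y$.
\end{prop}

\begin{proof}
Let $\underline u$ be given by (M2) with $a=w_0$, and let $u$ be any
positive bounded solution. Lemma~\ref{lem-deep} and (M1) give
$u\leq\overline u$. The set of $t\geq0$ such that $u(\cdot+te_2)\geq w_0$
on $\supp w_0$ is closed, and it is nonempty by Lemma~\ref{lem-deep}. It is
also open in $[0,\infty)$, because the strong maximum principle makes the
inequality strict. So it contains every $t\geq0$, and (M2) yields
$\underline u\leq u(\cdot+te_2)$. Taking $t=0$ gives $\underline u\leq u$,
and taking $u=\underline u$ shows that $\underline u$ is monotone. Finally,
the zero extension of $\overline u(\cdot-te_2)$ is a subsolution for
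$t\geq0$, so it lies below $\overline u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
The solution $\overline u$ gives existence. For uniqueness, we must show
that $u:=\underline u$ and $v:=\overline u$ coincide. Let $M$ bound
$|\nabla u|$ and $|\nabla v|$.

\emph{Step 1: a conservation law.} For $w\in\{u,v\}$, the form
\[
 \alpha_w:=\bigl(\tfrac12|\nabla w|^2+F(w)\bigr)\,dx-w_x\,dw
\]
is closed, since $d\alpha_w=-w_y(\Delta w+f(w))\,dx\wedge dy$. As $\Omega$
is simply connected, $\alpha_v-\alpha_u=d\Psi$ for some
$\Psi\in C^1(\overline\Omega)$. By monotonicity,
\[
 |\Psi_y|=|v_xv_y-u_xu_y|\leq M(u+v)_y,
\]
so $\Psi(x,y)$ has a limit as $y\to+\infty$. By Lemma~\ref{lem-deep} and
interior estimates, $\nabla\Psi\to0$ as $y\to+\infty$, locally uniformly in
$x$. The limit is therefore independent of $x$, and we normalize it to be
$0$. Integrating along vertical rays, we get
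\begin{equation}\label{eq-Psi}
 |\Psi|\leq2M(1-u)\quad\text{in }\overline\Omega.
\end{equation}

Parametrize $\partial\Omega$ by arclength as $P(t)=(x(t),y(t))$, where
$x(\cdot)$ is an increasing bijection of $\R$, and let $n(t)$ be the inner
unit normal. Since $u=v=0$ on $\partial\Omega$, the function
$\psi:=\Psi\circ P$ satisfies
\[
 \dot\psi=G\,\dot x,\qquad
 G:=\tfrac12\bigl(|\nabla v|^2-|\nabla u|^2\bigr)\circ P.
\]
On $\partial\Omega$ both gradients are normal, and
$0\leq\partial_nu\leq\partial_nv$. Hence
$G\geq\frac12|\nabla v-\nabla u|^2\circ P$. So $\psi$ is nondecreasing, and
it is bounded by \eqref{eq-Psi}. In particular,
\begin{equation}\label{eq-integrable}
 \int_\R G\,\dot x\,dt<\infty.
\end{equation}
It suffices to prove that $\psi(\pm\infty)=0$. Indeed, then $\psi\equiv0$,
so $G$ vanishes at some point, and the Hopf lemma for $v-u$ gives
$u\equiv v$. By symmetry we consider only $\psi(+\infty)$.

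\emph{Step 2: touching the boundary with discs.} Fix $R>0$. Let
$Z(t):=P(t)+Rn(t)$, let $\xi(t)$ be the first coordinate of $Z(t)$, and put
$\Gamma:=\{t:Z(t)\in\Omega_R\}$. We have $\dot Z=(1-R\kappa)\dot P$, where
the curvature $\kappa$ is bounded. Thus $|\dot\xi|\leq C_R\,\dot x$.

Every vertical line contains a point at distance exactly $R$ from
$\Omega^c$. This point equals $Z(t)$, where $P(t)$ is a boundary point
nearest to it. Hence $\xi(\Gamma)=\R$. Since $|\xi-x|\leq R$, the image of
$\Gamma\cap[t_0,\infty)$ under $\xi$ contains a half-line, whatever $t_0$
is. Therefore
\[
 C_R\int_{\Gamma\cap[t_0,\infty)}\dot x\,dt
 \geq\int_{\Gamma\cap[t_0,\infty)}|\dot\xi|\,dt=\infty.
\]
In view of \eqref{eq-integrable}, there are $t_k\in\Gamma$ with
$t_k\to+\infty$ and $G(t_k)\to0$.

Each disc $B_R(Z(t_k))$ lies in $\Omega$ and has $P(t_k)$ on its boundary.
Along a subsequence, $u(Z(t_k)+\cdot)$ and $v(Z(t_k)+\cdot)$ converge in
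$C^1(\overline{B_R})$ to two ordered solutions of $-\Delta w=f(w)$ in
$B_R$. Their values and gradients agree at a point of $\partial B_R$, so
they are equal by the Hopf lemma. It follows that $\nabla\Psi\to0$
uniformly on these discs, and \eqref{eq-Psi} gives
\[
 |\psi(+\infty)|=\lim_{k\to\infty}|\Psi(P(t_k))|
 =\lim_{k\to\infty}|\Psi(Z(t_k))|\leq2M\sup_{\Omega_R}(1-u).
\]
By Lemma~\ref{lem-deep}, the right side tends to $0$ as $R\to\infty$.
\end{proof}

\section{Nonuniqueness for \texorpdfstring{$d\geq3$}{d>=3}}\label{sec-high}

We turn to Theorems~\ref{thm-main}(ii) and~\ref{thm-extension}. It is
enough to work in $\R^3$ with $\lambda f$ in place of $f$, for some
$\lambda>0$: a dilation removes $\lambda$, and dummy horizontal variables
raise the dimension. Our solutions will take values in $[0,1]$, so in the
construction we redefine $f$ to be $0$ outside $[0,1]$. Then $f$ is
Lipschitz on $\R$, and $F$ is bounded.

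A \emph{cell} is a cube $z+Q$, where $z\in\Z^3$ and $Q:=(0,1)^3$. We write
$\Lambda_r:=(-r,r)^3$ for positive integers $r$, and $\norm{\cdot}_A$ for
the norm of $H^1(A)$. For $0<\tau<2$ let
\[
 p(x_1,x_2,y):=\tau+\cos\pi x_1+\cos\pi x_2,\qquad D:=\{p>0\}.
\]
The complement of $D$ is a periodic array of disjoint vertical pillars, and
$\nabla p\neq0$ on $\partial D$. The set $D$ is connected, meets every face
of every cell, and is invariant under reflection in these faces. For a cell
$K$ and a bounded open set $A$, put
\begin{gather*}
 X_K:=\{v\in H^1(K):v=0\text{ a.e.\ in }K\setminus D\},\\
 E_A(v):=\int_A\bigl(\tfrac12|\nabla v|^2-\lambda F(v)\bigr).
\end{gather*}
We call $v\in X_K$ a \emph{ground state} in $K$ if $E_K(v)=0$.

\begin{lem}\label{lem-cell}
Assume \eqref{eq-excess}, and let $\tau$ be close enough to $2$. There are
$\lambda,\delta>0$ and a $2\Z^3$-periodic Lipschitz function
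$V:\R^3\to[0,1]$ such that the following hold in every cell $K$.
\begin{enumerate}
\item[(i)] $E_K\geq0$ on $X_K$. Every sequence in $X_K$ along which
$E_K\to0$ has a subsequence converging in $H^1(K)$ to a ground state.
\item[(ii)] Every nonzero ground state $v$ satisfies
$\norm v_K\geq2\delta$, is continuous on $\overline K$, and is positive on
$\overline K\cap D$.
\item[(iii)] $V$ is a nonzero ground state, and the only ground states with
$0\leq v\leq V$ are $0$ and $V$.
\end{enumerate}
\end{lem}

\begin{proof}
By reflection it suffices to consider $K=Q$. Let $\mu>0$ be the minimum of
$\int_Q|\nabla\phi|^2$ over $\phi\in X_Q$ with $\int_Q\phi^2=1$, and let
$\phi\geq0$ attain it. As $\tau\to2$, the set $Q\setminus D$ shrinks to an
edge of $Q$, so a logarithmic cutoff shows that $\mu\to0$. Hence
$\phi\to1$ in $L^2(Q)$. By \eqref{eq-excess}, we have
$2\int_QF(s_1\phi)>f'(0)s_1^2$ when $\tau$ is close to $2$. For such $\tau$
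define $\lambda$ by
\[
 \frac1\lambda:=\sup_{v\in X_Q\setminus\{0\}}\mathcal R(v),\qquad
 \mathcal R(v):=\frac{2\int_QF(v)}{\int_Q|\nabla v|^2}.
\]
The supremum is finite because $F(s)\leq Cs^2$, and
$1/\lambda\geq\mathcal R(s_1\phi)>f'(0)/\mu$.

By construction $E_Q\geq0$ on $X_Q$. If $E_Q(v_n)\to0$, then $(v_n)$ is
bounded in $X_Q$, so a subsequence converges to some $v$ weakly in $H^1(Q)$
and strongly in $L^2(Q)$. Since $0\leq E_Q(v)\leq\lim E_Q(v_n)=0$, the
Dirichlet integrals converge as well. This proves (i).

We have $2F(s)\leq f'(0)s^2+C|s|^{2+\gamma}$, so the Sobolev inequality
gives $\mathcal R(v)\leq f'(0)/\mu+C\norm v_Q^\gamma$. Choose $\delta>0$
with $f'(0)/\mu+C(2\delta)^\gamma<1/\lambda$. Then nonzero ground states
have norm at least $2\delta$, and so do the terms of a maximizing sequence
for $\mathcal R$, from some index on. Such a sequence is bounded, since $F$
is, and hence $E_Q\to0$ along it. By (i), the nonzero ground states thus
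form a nonempty compact subset of $H^1(Q)$. Let $V$ be one of them with the
least integral over $Q$.

A ground state minimizes $E_Q$ on $X_Q$. By truncation, it takes values in
$[0,1]$. Its extension by repeated even reflection is periodic, vanishes
outside $D$, and solves $-\Delta v=\lambda f(v)$ in $D$. This extension is
therefore Lipschitz, and it is either zero or positive throughout $D$. This
gives (ii). Extending $V$ in this way gives (iii).
\end{proof}

We now deform $D$ into an epigraph. We remove the pillars in a thin region
around the positive $y$-axis, and fill the gaps between them in a thin
region around the negative $y$-axis.

\begin{lem}\label{lem-domain}
For almost every $\tau\in(0,2)$ there is a Lipschitz function $\Phi$ on
$\R^3$ such that $\Omega:=\{\Phi>0\}$ is a uniformly $C^{2,\gamma}$
epigraph and
\begin{equation}\label{eq-close}
 p-e^{-|x'|^2}\leq\Phi\leq p
\end{equation}
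in all cells apart from a family of \emph{exceptional} ones. At most
$Cr^{3/2}$ exceptional cells lie in $\Lambda_r$.
\end{lem}

\begin{proof}
On the cell $z+Q$, where $z=(z',z_3)$, set $\sigma:=\sgn z_3$ if
$|z_3|>|z'|^4$, and $\sigma:=0$ otherwise. Let $\Theta$ be the convolution
of $\sigma$ with a standard mollifier supported in $B_1$. Along each
vertical line, $\Theta$ is nondecreasing and passes from $-1$ to $1$. Call
a cell exceptional if $\Theta\not\equiv0$ in it. The exceptional cells in
$\Lambda_r$ lie in $\{|x'|\leq Cr^{1/4}\}$, which gives the bound on their
number.

By Sard's theorem, $0$ is a regular value of $\Phi_0:=p+5\Theta$ for almost
every $\tau$. Up to translation, $\Phi_0$ has only finitely many
restrictions to closed cells. So $\inf_{\R^3}(|\Phi_0|+|\nabla\Phi_0|)>0$.
For small $\varepsilon\in(0,1)$, the same is true of
\[
 \Phi:=p+5\Theta-\varepsilon\,\frac{e^{-|x'|^2}}{1+e^{y}}.
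\]
We have $\partial_y\Phi>0$, and $\Phi$ changes sign on every vertical line
because $-2<p<4$. Hence $\Omega$ is the epigraph of a smooth function. Each
derivative of $\Phi$ is bounded, and $|\nabla\Phi|$ is bounded away from
zero on $\partial\Omega$. By the implicit function theorem, $\Omega$ is
uniformly $C^{2,\gamma}$. Finally, \eqref{eq-close} holds wherever
$\Theta=0$.
\end{proof}

Fix a value of $\tau$ to which both lemmas apply. Below, $c$ and $C$ are
positive constants depending only on the objects chosen so far. Since $V$
is Lipschitz and vanishes outside $D$, and $\nabla p\neq0$ on $\partial D$,
periodicity gives $V\leq Mp_+$ for some $M>0$. The Lipschitz function
$\tilde V:=\min\{V,2M\Phi_+\}$ vanishes outside $\Omega$. By
\eqref{eq-close}, it differs from $V$ only in exceptional cells and in the
cylinder $\{0<p<2e^{-|x'|^2}\}$. The cross-section of this cylinder has
finite area, because $\{0<p<t\}$ has area $O(t)$ in each unit square. Hence
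\begin{equation}\label{eq-defect}
 \norm{\tilde V-V}_{\Lambda_r}^2\leq Cr^{3/2}.
\end{equation}

We treat two minimization problems at once. Let
\begin{equation}\label{eq-cases}
 (b,\tilde b,h):=(0,0,\mathbf 1_\Omega)\qquad\text{or}\qquad
 (b,\tilde b,h):=(V,\tilde V,\tilde V),
\end{equation}
and put $\mathcal A:=\{v\in H^1_{\mathrm{loc}}(\R^3):0\leq v\leq h\}$. By
the direct method, $E_{\Lambda_R}$ has a minimizer $u_R$ among the
functions in $\mathcal A$ that equal $\tilde b$ outside $\Lambda_R$. The
next lemma says that $u_R$ stays close to $b$ on average.

\begin{lem}\label{lem-density}
For every sufficiently small $\theta>0$ there is $r_0$ such that, for all
integers $r\geq r_0$ and $R\geq1$,
\begin{equation}\label{eq-density}
 \norm{u_R-b}_{\Lambda_r}^2\leq\theta r^3.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: estimates in cells.} Set $e_K:=E_K+\lambda F(1)+1$ if $K$ is
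exceptional, so that $e_K\geq1$, and set $e_K:=E_K$ otherwise. Given
$v\in\mathcal A$, call $K$ \emph{bad} if $\norm{v-b}_K>\delta$, and
\emph{good} otherwise. We claim that for every $v\in\mathcal A$ and
$\varepsilon>0$,
\begin{gather}
 0\leq e_K(v)\leq C\norm{v-b}_K^2+C\,\mathbf 1_{\{K\text{ exceptional}\}},
 \label{eq-upper}\\
 \norm{v-b}_K^2\leq C\,\mathbf 1_{\{K\text{ bad}\}}+\varepsilon
 +C_\varepsilon e_K(v),\label{eq-lower}
\end{gather}
and that, whenever a bad cell $K$ shares a face with a good cell $K'$,
\begin{equation}\label{eq-face}
 e_K(v)+e_{K'}(v)\geq c.
\end{equation}
Since $F$ is bounded, we always have $\norm{v-b}_K^2\leq C+4e_K(v)$ and
$e_K(v)\leq C+\norm{v-b}_K^2$. If $K$ is not exceptional, then $v\in X_K$
by \eqref{eq-close}, so $e_K(v)\geq0$. These facts settle all cases
involving an exceptional cell, and also \eqref{eq-lower} for bad cells. In
the other cells, \eqref{eq-upper} is Taylor's formula at $b$, which
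minimizes $E_K$ on $X_K$ with $E_K(b)=0$.

The rest follows from Lemma~\ref{lem-cell}(i) by compactness, since there
are finitely many cells and adjacent pairs modulo $2\Z^3$. Note that the
constraint $0\leq v\leq V$, present when $b=V$, passes to limits. By
Lemma~\ref{lem-cell}(ii) and (iii), a limiting ground state within distance
$\delta$ of $b$ therefore equals $b$. Thus $e_K(v)\geq c_\varepsilon>0$
whenever $\varepsilon\leq\norm{v-b}_K^2\leq\delta^2$, which proves
\eqref{eq-lower}. If \eqref{eq-face} failed, we would obtain ground states
in two adjacent cells, with the same trace on the common face, one equal to
$b$ and the other different from $b$. In both cases of \eqref{eq-cases},
exactly one of them would be zero. This contradicts
Lemma~\ref{lem-cell}(ii), because the face meets $D$.

\emph{Step 2: from $2r$ to $r$.} Fix $R$ and write $u:=u_R$. Since
$u=\tilde b$ outside $\Lambda_R$, estimate \eqref{eq-defect} gives
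\eqref{eq-density} for all $r$ beyond some threshold depending on $R$. It
therefore suffices to show that \eqref{eq-density} for $2r$ implies
\eqref{eq-density} for $r$, when $\theta$ is small and
$r\geq r_0(\theta)$.

So assume that $\norm{u-b}_{\Lambda_{2r}}^2\leq8\theta r^3$. For some
integer $k\in[r,2r)$, the shell between $\Lambda_k$ and $\Lambda_{k+1}$
contributes at most $8\theta r^2$ to the left side. Let $\chi$ be a
$1$-Lipschitz cutoff with values in $[0,1]$, equal to $0$ in $\Lambda_k$
and to $1$ outside $\Lambda_{k+1}$. Then $v:=\chi u+(1-\chi)\tilde b$ is a
competitor for $u$ that agrees with $u$ outside $\Lambda_{k+1}$. By
\eqref{eq-defect}, it satisfies
$\norm{v-b}_{\Lambda_{k+1}}^2\leq C\theta r^2+Cr^{3/2}$. For
$r\geq\theta^{-2}$, minimality and \eqref{eq-upper} give
\begin{equation}\label{eq-energy}
 \sum_{K\subset\Lambda_r}e_K(u)\leq\sum_{K\subset\Lambda_{k+1}}e_K(u)
 \leq\sum_{K\subset\Lambda_{k+1}}e_K(v)\leq C\theta r^2.
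\end{equation}

Let $N$ be the number of cells in $\Lambda_r$ that are bad for $u$. Since
$N\delta^2\leq8\theta r^3$, they fill at most half of $\Lambda_r$ if
$\theta\leq\delta^2/2$. By the relative isoperimetric inequality
\cite[Section~3.4]{AFP2000}, a set of volume $N$ that fills at most half of
a cube in $\R^3$ has perimeter at least $cN^{2/3}$ inside that cube. So at
least $cN^{2/3}$ faces in $\Lambda_r$ separate a bad cell from a good one.
Now \eqref{eq-face} and \eqref{eq-energy} yield $N\leq C\theta^{3/2}r^3$.
Summing \eqref{eq-lower} with $\varepsilon=\theta^{3/2}$ and using
\eqref{eq-energy} again, we arrive at
\[
 \norm{u-b}_{\Lambda_r}^2\leq C\theta^{3/2}r^3+C_\theta r^2.
\]
This is at most $\theta r^3$ if $C\theta^{1/2}\leq1/2$ and
$r\geq2C_\theta/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
Fix $\theta<\int_QV^2$ and $r_0$ such that \eqref{eq-density} holds in both
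cases of \eqref{eq-cases}. Along a sequence $R\to\infty$, the minimizers
$u_R$ converge weakly in $H^1_{\mathrm{loc}}(\R^3)$ and almost everywhere.
Denote the limit by $u$ in the first case and by $a$ in the second. For
$r\geq r_0$ we have
\begin{equation}\label{eq-limits}
 \int_{\Lambda_r}u^2\leq\theta r^3,\qquad
 \int_{\Lambda_r}(V-a)^2\leq\theta r^3.
\end{equation}

Let $\eta\in C_c^\infty(\Omega\cap\Lambda_R)$. Truncating $u_R-\eta$ to
$[0,1]$ does not increase its energy. The result is a competitor for $u_R$
for every such $\eta$ in the first case, and for $\eta\geq0$ in the second.
Taking first variations and letting $R\to\infty$, we see that $u$ is a
solution and $a$ is a subsolution of \eqref{eq-main} with reaction
$\lambda f$.

To see that $u\not\equiv0$, choose $w\in C_c^\infty(\Omega;[0,1])$ with
negative energy $-m$. This is possible because $\Omega$ contains
arbitrarily large balls. In the first case, $\max\{u_R,w\}$ is a competitor
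for large $R$, so
\[
 E_{\Lambda_R}(\min\{u_R,w\})
 =E_{\Lambda_R}(w)+E_{\Lambda_R}(u_R)-E_{\Lambda_R}(\max\{u_R,w\})\leq-m.
\]
Hence $\lambda\int_{\supp w}F(u_R)\geq m$, and the same holds for $u$.

Let $U$ be the solution given by (M1) for the reaction $\lambda f$. Then
$u\leq U$ and $a\leq U$. If $U\equiv u$, then $0\leq V\leq u+(V-a)$, and
\eqref{eq-limits} gives
\[
 8r^3\int_QV^2=\int_{\Lambda_r}V^2\leq4\theta r^3,
\]
contrary to the choice of $\theta$. Thus $U\not\equiv u$, and
$0<u<U<1$ in $\Omega$ by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-extension}]
Choose $0<s_*<\min\{s_0,1\}$ with $g>0$ on $(0,s_*]$. Let $\chi$ be a
smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,s_*/2]$ and to
$0$ on $[s_*,\infty)$. For $A>0$, the reaction
\[
 f(s):=\chi(s)g(s)+A\,(1-\chi(s))\,s(1-s)
\]
satisfies \eqref{eq-reaction} and equals $g$ on $[0,s_*/2]$. If $A$ is
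large, then \eqref{eq-excess} holds with $s_1=1$, and
Theorem~\ref{thm-main}(ii) applies.
\end{proof}

\end{document}
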